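\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\begin{center}
{\Large\bf The Friedmann universes in which the massive Dirac equation is solvable by quadratures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large Abstract}

\medskip
The time factor of the massive Dirac wave function in Robertson-Walker space-time is studied. For flat and open universes filled with any finite mixture of perfect fluids, we find all non-static cases in which it is given by quadratures. They form two families: $\Lambda=-3m^2$ with arbitrary dust, radiation and curvature, and $\Lambda=-3m^2/n^2$, $n$ an integer, with radiation and curvature only. The solutions are written out. The same list is complete for closed universes with dust, radiation and $\Lambda$. In a generic $\Lambda$CDM universe no mode of nonzero momentum is given by quadratures, and at most countably many reduce to hypergeometric functions.

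\section{Introduction}

Exact solutions of the Dirac equation in Robertson-Walker space-time are the starting point for the study of fermions in cosmology. A separated solution is the product of a spatial factor and a time factor. The spatial factor is known for all three signs of the curvature, from Villalba and Percoco~\cite{vp}, Camporesi and Higuchi~\cite{ch}, Huang~\cite{hu}, and Finster and Reintjes~\cite{fr}.

The time factor has been treated one model at a time. Barut and Duru~\cite{bd} obtained it for $R\propto t$, $\sqrt t$ and $e^{Ht}$, and Ref.~\cite{hu} takes over their results. Yagdjian and Galstian constructed fundamental solutions for flat de Sitter and power-law universes~\cite{y1,yg}, and the recent spherical waves of Ref.~\cite{y2} are again de Sitter waves. For a general closed universe, Ref.~\cite{fr} uses the WKB approximation. These works leave open which universes admit a complete wave function in closed form.

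Differential Galois theory is suited to this question. It has been applied to density perturbations~\cite{ssm} and to Dirac equations with polynomial potentials~\cite{st}. That finite-gap potentials are integrable by quadratures goes back to Drach (see~\cite{br}). A converse was proved by Braverman, Etingof and Gaitsgory~\cite{beg} for operators with algebraic coefficients and triangular generic Galois group, and by Yagasaki~\cite{ya} for Zakharov-Shabat systems with decaying potentials. Elliptic finite-gap potentials were characterized by Gesztesy and Weikard~\cite{gw}. Biondini, Luo, Oregero and Tovbis~\cite{bl} showed that a multiple of the Jacobi function dn is finite-band exactly when the multiplier is an integer. Their potentials belong to our second family, with a negative radiation density.

In this paper we answer the question for Friedmann universes. Theorem~1 extends the converse just mentioned to every analytic scale factor and every kind of solution by quadratures, and shows that an unbounded scale factor is never solvable. The main results are Theorems~2 and~3, which classify the solvable Friedmann universes and give their wave functions, and Theorem~4, which excludes hypergeometric solutions in the $\Lambda$CDM model. To our knowledge these three theorems are new.

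\section{Separation of the Dirac equation in Robertson-Walker space-time}

Let $ds^2=dt^2-R^2d\sigma^2$, where $d\sigma^2$ is the metric of $S^3$, $\mathbb R^3$ or $H^3$ with curvature $k=+1,0,-1$. A prime denotes the derivative with respect to the conformal time $\eta$, $d\eta=dt/R$. We assume that $m>0$ and that $R$ is positive and analytic on an interval of $\eta$, and we put $M=mR$.

Let $U$ be an eigenspinor of the Dirac operator of $d\sigma^2$ with eigenvalue $\ve$. Then $\psi=R^{-3/2}(T_1U,T_2U)$ solves the Dirac equation if and only if~\cite{hu,fr}
\begin{equation}\label{T}
T'=\cA T,\qquad \cA=-iM\sigma_3+i\ve\sigma_1,\qquad T=(T_1,T_2)^{\mathsf T}.
\end{equation}
For $k=0,-1$ the eigenvalue $\ve$ takes all real values, and for $k=+1$ it takes the values $\pm\frac32,\pm\frac52,\dots$~\cite{ch}. Since $U$ is known, only Eq.~(\ref{T}) remains. It decouples for $\ve=0$, so a \emph{mode} will mean a real $\ve\ne0$. Conjugation by $\sigma_3$ reverses the sign of $\ve$.

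Let $\cM$ be the field of meromorphic functions on the interval, and let $K=\C(M,M',M'',\dots)\subset\cM$. We call a mode \emph{solvable} if the solutions of (\ref{T}) can be reached from $K$ by finitely many integrations, exponentiations of integrals and algebraic operations. This includes all expressions in elementary functions of $\eta$, $t$, $R$ and their integrals.

We use the following standard facts~\cite{ko,ps}. The Galois group $G\subset SL(2,\C)$ of (\ref{T}) acts on the solutions, and a rational expression in the solutions lies in $K$ exactly when $G$ fixes it. The mode is solvable exactly when $G\neq SL(2,\C)$. In a suitable basis $G$ is then (a) triangular, (b) composed of diagonal and antidiagonal matrices, or (c) the binary tetrahedral, octahedral or icosahedral group. When $K$ is the function field of a compact Riemann surface, $G$ contains the monodromy.

A homogeneous polynomial $F(\eta;\xi_1,\xi_2)$ in $\xi$ will be called an \emph{integral} if it is constant along the solutions $\xi=T(\eta)$, that is, if
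\begin{equation}\label{nabla}
\nabla F\equiv(\partial_\eta-iMJ_3+i\ve J_1)F=0,
\end{equation}
where $J_3=\xi_1\partial_1-\xi_2\partial_2$ and $J_1=\xi_2\partial_1+\xi_1\partial_2$.

Solvable modes always have such an integral. In case (a) a line of solutions is stable under $G$, which means that some solution has $T_2/T_1\in K$. As $M$ and $\ve$ are real, $(-\bar T_2,\bar T_1)$ is an independent solution, and its ratio also lies in $K$. So $G$ is diagonal, and (a) is contained in (b). In case (b), $G$ fixes $f=(\xi_1\xi_2)^6$. The tetrahedral and octahedral groups fix $f=\xi_1^2\xi_2^2(\xi_1^4-\xi_2^4)^2$, and the icosahedral group fixes Klein's form $f$ of degree 12. If $\Phi$ is the fundamental matrix in the chosen basis, then $f(\Phi^{-1}\xi)$ is an integral fixed by $G$. This proves:

\begin{lemma}\label{l1}
If a mode is solvable, every element of $G$ is diagonalizable, and there is a nonzero integral of degree $12$ with coefficients in $K$.
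\end{lemma}

\section{The exact solutions for the time factor}

\subsection{For an arbitrary scale factor}

We first find the condition on $R$ under which all modes are solvable. The matrix $S=x\sigma_1+y\sigma_2+z\sigma_3$ satisfies $S'=[\cA,S]$ when
\begin{equation}\label{S}
x'=-2My,\qquad y'=2Mx+2\ve z,\qquad z'=-2\ve y .
\end{equation}
In that case $q^2=x^2+y^2+z^2$ is independent of $\eta$, and
\[
Q=(x+iy)\xi_1^2-2z\,\xi_1\xi_2-(x-iy)\xi_2^2
\]
is an integral. Eq.~(\ref{S}) has the formal solution $x=\sum_{j\ge0}x_j\ve^{-2j}$, $z=\sum_{j\ge0}z_j\ve^{-2j-1}$, $y=-z'/2\ve$, where
\begin{equation}\label{rec}
x_0=1,\quad z_0=-M,\quad x_{j+1}'=Mz_j',\quad z_{j+1}=-Mx_{j+1}-\tfrac14z_j''.
\end{equation}
This is the usual recursion of the modified Korteweg-de Vries hierarchy~\cite{gh}. We take the integration constants real. Changing them multiplies the solution by a series in $\ve^{-2}$ with constant coefficients. The coefficient of $\ve^{-2j}$ in $q^2$ gives, for $j\ge1$,
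\begin{equation}\label{alg}
2x_j={\rm const}-\sum_{0<i<j}x_ix_{j-i}-\sum_{i+l=j-1}z_iz_l-\frac14\sum_{i+l=j-2}z_i'z_l' ,
\end{equation}
so all $x_j$ and $z_j$ lie in $K$. We call $M$ \emph{finite-gap} if $z_0,z_1,\dots$ are linearly dependent over $\C$.

\medskip\noindent{\bf A finite-gap $M$ is solvable.}
Let $z_g+r_1z_{g-1}+\dots+r_gz_0=0$. Taking real parts, we may assume the $r_i$ real. After multiplying the formal solution by $1+r_1\ve^{-2}+\dots+r_g\ve^{-2g}$ we have $z_g=0$. By (\ref{rec}),
\[
x=\sum_{j\le g}x_j\ve^{2g-2j},\qquad z=\sum_{j<g}z_j\ve^{2g-2j-1},\qquad y=-z'/2\ve
\]
is then a real solution of (\ref{S}), polynomial in $\ve$. For each real $\ve$ we have $|z|\le q$, so by interpolation the coefficients of $z$ are bounded functions of $\eta$. The leading one is $-M$, hence $R$ is bounded.

If $q$ vanishes at a real $\ve_0$, so do $x,y,z$, and we divide them by the appropriate power of $\ve-\ve_0$. We may thus assume $q>0$. The matrix $S$ maps solutions of (\ref{T}) to solutions and has eigenvalues $\pm q$. So some solution obeys $ST=qT$, that is, $T_2=(x+iy)T_1/(q+z)$. Inserting this in (\ref{T}) and using $z'=-2\ve y$, we obtain
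\begin{equation}\label{sol}
T=\frac{e^{-i\Theta}}{\sqrt{2q(q+z)}}\begin{pmatrix}q+z\\ x+iy\end{pmatrix},\qquad
\Theta=\int\Big(M-\frac{\ve x}{q+z}\Big)d\eta .
\end{equation}
By (\ref{S}), $q+z$ does not vanish identically when $\ve\neq0$, and $T$ continues analytically through its zeros. This solution and $(-\bar T_2,\bar T_1)$ form an orthonormal basis.

\medskip\noindent{\bf An integral rational in $\ve$ forces $M$ to be finite-gap.}
Treat $\ve$ as an indeterminate, and let $F\ne0$ be an integral of degree 12 with coefficients in $\cM(\ve)$. Expand it as $F=\ve^N(F_0+F_1/\ve+\cdots)$. In the variables $u=\xi_1+\xi_2$, $v=\xi_1-\xi_2$ we have $J_1=u\partial_u-v\partial_v$ and $J_3=v\partial_u+u\partial_v$. The highest order of (\ref{nabla}) is $J_1F_0=0$, so $F_0=f(\eta)(uv)^6$. The coefficient of $(uv)^6$ in the next order gives $f'=0$. The quadratic form $\hat Q$ of the formal solution begins with $uv$. Subtracting $f\ve^N\hat Q^6$ and repeating, we find $F=c(\ve)\hat Q^6$, where the series $c$ has constant coefficients.

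Comparing the coefficients of $\xi_1^{12}$, $\xi_1^{11}\xi_2$ and $\xi_1^{10}\xi_2^2$ shows that the ratios of the coefficients of $\hat Q$ lie in $\cM(\ve)$. So there is a series $\rho=\ve^{N'}(1+\rho_1/\ve+\cdots)$, with $\rho_i\in\cM$, such that the coefficients of $Q=\rho\hat Q$ are polynomials in $\cM[\ve]$ without common factor. Now $\nabla Q=(\rho'/\rho)Q$, and the left side is polynomial in $\ve$. By B\'ezout's identity $\rho'/\rho$ is a polynomial. It is also $O(1/\ve)$, so it vanishes and the $\rho_i$ are constants. Since $\rho z$ has no negative powers of $\ve$, we get $z_j+\rho_2z_{j-1}+\dots+\rho_{2j}z_0=0$ for $2j+1>N'$. We have shown:

\begin{lemma}\label{l2}
If there is a nonzero integral of degree $12$ with coefficients in $\cM(\ve)$, then $M$ is finite-gap.
\end{lemma}

\noindent{\bf Uncountably many solvable modes give such an integral.}
We use a countable field of definition, as in Ref.~\cite{beg}. The field $K_0=\mathbb Q(i)(M,M',\dots)$ is countable. If uncountably many modes are solvable, one of them, $\ve_0$, is transcendental over $K_0$. Put $E=K_0(\ve_0)$, and let $\mathcal B$ be the $E$-linear span of $\C$ in $\cM$. It is a differential ring with fraction field $K$.

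Let $F$ be the integral of Lemma~\ref{l1} for $\ve_0$. Among the nonzero $D\in\mathcal B$ with $DF\in\mathcal B[\xi]$, choose $D=\sum f_ic_i$, with $f_i\in E$ and $c_i\in\C$, having the fewest terms, and normalize $f_1=1$. Then $D'F=\nabla(DF)\in\mathcal B[\xi]$, and $D'$ has fewer terms. Hence $D'=0$, so $D\in\C$ and $F\in\mathcal B[\xi]$.

Expand $F$ in an $E$-basis of $\mathcal B$ consisting of complex numbers. Each component is an integral with coefficients in $E$, and at least one is nonzero. Since $\ve_0$ is transcendental over $K_0$, it may be replaced by an indeterminate, and Lemma~\ref{l2} applies. Altogether:

\begin{theorem}\label{t1}
If $mR$ is finite-gap, every mode is solvable, the solutions are given by (\ref{sol}), and $R$ is bounded. Otherwise at most countably many real $\ve$ are solvable. The second alternative holds for every unbounded $R$.
\end{theorem}

\subsection{In spatially flat and open Friedmann geometry}

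Let the universe be non-static and contain finitely many fluids, each with a constant ratio $w$ of pressure to density. The Friedmann equation is
\begin{equation}\label{F}
R'^2=P(R)=\sum_\alpha C_\alpha R^\alpha,\qquad \alpha=1-3w .
\end{equation}
The exponents are arbitrary real numbers, and the coefficients may have either sign. We write $C_0=A$ for radiation, $C_1=B$ for dust, $C_2=-\kappa$ and $C_4=\Lambda/3$. Here $\kappa=k$ unless a fluid with $w=-1/3$ is present. Thus
\[
M'^2=p(M)=\sum_\alpha c_\alpha M^\alpha,\qquad c_\alpha=m^{2-\alpha}C_\alpha .
\]
We now determine when $M$ is finite-gap. An ``exponent'' will always mean one that occurs with nonzero coefficient. Distinct powers of the non-constant function $M$ are linearly independent.

For a function $f(M)$ we have $f''=pf_{MM}+\frac12p_Mf_M$. By (\ref{rec}), (\ref{alg}) and induction, every $x_j$ and $z_j$ is a finite sum of powers of $M$. Hence no logarithm arises in $x_{j+1}=\int M\,dz_j$, and we can integrate term by term with zero constant. Then $z_{j+1}=\mathcal Rz_j$, where
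\begin{equation}\label{R}
\mathcal RM^s=-\frac{s}{s+1}M^{s+2}-\frac s4\sum_\alpha c_\alpha\Big(s-1+\frac\alpha2\Big)M^{s+\alpha-2}.
\end{equation}
In particular $z_1=\frac12M^3+\frac18\sum\alpha c_\alpha M^{\alpha-1}$. Assume that the $z_j$ are linearly dependent.

\medskip\noindent{\bf The lowest exponent.}
Suppose $p$ has a nonzero exponent below 1, and let $\alpha_0<1$ be its least exponent. Then $z_1$ has a negative exponent. For $s<0$ the lowest term of (\ref{R}) is $M^{s+\alpha_0-2}$, with nonzero coefficient. So the least exponent of $z_j$ decreases strictly with $j$, and the $z_j$ are independent. Therefore every nonzero exponent of $p$ is at least 1.

\medskip\noindent{\bf The highest exponent.}
Let $d$ be the greatest exponent of $p$. If $d\ne4$, then for $s\ge1$ the top term of (\ref{R}) has exponent $s+\max(2,d-2)$ and nonzero coefficient, so again the $z_j$ are independent. Hence $d=4$. The coefficient of $M^{s+2}$ in (\ref{R}) is then
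\[
\lambda(s)=-s\Big[\frac1{s+1}+\frac{c_4(s+1)}4\Big].
\]
The coefficient $h_j$ of $M^{2j+1}$ in $z_j$ obeys $h_0=-1$ and $h_{j+1}=\lambda(2j+1)h_j$. Some $h_j$ must vanish, so $c_4=-1/n^2$ for an integer $n\ge1$, and
\[
\lambda(s)=\frac{s\,[(s+1)^2-4n^2]}{4n^2(s+1)} .
\]
Thus $h_j$ has the sign $(-1)^{j+1}$ for $j<n$, and $h_j=0$ for $j\ge n$.

\medskip\noindent{\bf The intermediate exponents.}
Suppose $p$ has an exponent other than $0,2,4$, and let $\alpha=4-\beta$ be the greatest such. Then $0<\beta\le3$ and $\beta\neq2$. By induction from (\ref{R}), every exponent of $z_j$ that is not an odd integer is at most $2j+1-\beta$. The coefficient $e_j$ of $M^{2j+1-\beta}$ obeys $e_0=0$ and
\begin{equation}\label{e}
e_{j+1}=\lambda(2j+1-\beta)\,e_j-\frac{c_\alpha}4(2j+1)\Big(2j+\frac\alpha2\Big)h_j .
\end{equation}
So $e_1$ has the sign of $c_\alpha$. For $1\le j<n$ we have $0\le2j+1-\beta<2n-1$, and therefore $\lambda(2j+1-\beta)\le0$. If $e_j$ has the sign of $(-1)^{j+1}c_\alpha$, the last term of (\ref{e}) has the sign of $(-1)^jc_\alpha$, and the first term has that sign or vanishes. No cancellation occurs, and by induction $e_1,\dots,e_n\neq0$.

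For $j\ge n$, Eq.~(\ref{e}) reads $e_{j+1}=\lambda(2j+1-\beta)e_j$. The argument of $\lambda$ is nonnegative and is not an odd integer. So the factor vanishes only if $2j+1=\beta$, which requires $j=n=1$ and $\alpha=1$. Outside this case $e_j\ne0$ for all $j\ge1$. Each $z_j$ then contains a power absent from its predecessors, and the $z_j$ are independent. We conclude:

\begin{lemma}\label{l3}
Let $M>0$ be non-constant, with $M'^2=p(M)$ a finite sum of real powers. If $M$ is finite-gap, then $p=-M^4/n^2+c_2M^2+c_1M+c_0$ for an integer $n\geq1$, and $c_1=0$ unless $n=1$.
\end{lemma}

Since $c_4=\Lambda/3m^2$, only two families remain:
\begin{align}
R'^2&=A+BR-\kappa R^2-m^2R^4, &\Lambda&=-3m^2, \tag{I}\\
R'^2&=A-\kappa R^2-\frac{m^2}{n^2}R^4, &\Lambda&=-\frac{3m^2}{n^2},\quad n=1,2,\dots \tag{II}
\end{align}
We solve both.

\medskip\noindent{\bf Family (I).}
Here $M''=-2M^3-\kappa M+\frac12mB$. Substitution shows that (\ref{S}) is solved by
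\begin{equation}\label{I}
\begin{gathered}
x=\ve\Big(\ve^2-\frac\kappa4-\frac{M^2}2\Big),\qquad y=\frac\ve2M',\qquad z=\frac{mB}8-\ve^2M,\\
q^2=\ve^2\Big(\ve^2-\frac\kappa4\Big)^2+\frac{m^2A\,\ve^2}4+\frac{m^2B^2}{64}.
\end{gathered}
\end{equation}
An example is the flat dust universe $R\propto\sin^{2/3}(3mt/2)$.

\medskip\noindent{\bf Family (II).}
Put $z=\ve Z$ and $y=-Z'/2$. Eq.~(\ref{S}) becomes $x'=MZ'$ and $\frac14Z''+\ve^2Z+Mx=0$. The first equation holds for
\begin{equation}\label{II}
Z=\sum_{j=0}^{n-1}Z_jM^{2j+1},\qquad x=X+\sum_{j=0}^{n-1}\frac{2j+1}{2j+2}Z_jM^{2j+2},
\end{equation}
with constants $Z_j$ and $X$. In the second we use
\[
(M^s)''=-\frac{s(s+1)}{n^2}M^{s+2}-\kappa s^2M^s+m^2A\,s(s-1)M^{s-2}.
\]
The coefficient of $M^{2j+1}$, for $1\le j\le n$, gives
\begin{equation}\label{Z}
\frac{(2j-1)(n^2-j^2)}{2jn^2}Z_{j-1}+\Big[\ve^2-\kappa\big(j+\tfrac12\big)^2\Big]Z_j+\frac{(j+1)(2j+3)}2m^2A\,Z_{j+1}=0 .
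\end{equation}
Take $Z_{n-1}=1$ and $Z_n=Z_{n+1}=0$. The equation with $j=n$ holds identically, and the others determine $Z_{n-2},\dots,Z_0$ in turn. The coefficient of $M$ fixes $X$. Since $q^2$ is a constant polynomial in $M$, it can be read off at $M=0$:
\begin{equation}\label{X}
X=-\Big(\ve^2-\frac\kappa4\Big)Z_0-\frac32m^2A\,Z_1,\qquad q^2=X^2+\frac14m^2A\,Z_0^2 .
\end{equation}

In both families $x,y,z$ are real and $x$ is not constant, so $q>0$ and (\ref{sol}) applies to every mode. Because $d\eta=dM/\sqrt{p(M)}$, the phase $\Theta$ is an elliptic integral or a degenerate case of one. With Theorem~\ref{t1} and Lemma~\ref{l3} we arrive at the classification.

\begin{theorem}\label{t2}
Let $R$ be a non-constant solution of (\ref{F}). In the families {\rm(I)} and {\rm(II)} every mode is solvable, for every $k$. The time factor is (\ref{sol}), with $x,y,z,q$ given by (\ref{I}) or by (\ref{II})--(\ref{X}). For every other mixture at most countably many real $\ve$ are solvable. In particular, the flat and open universes in which all modes are solvable are exactly those of {\rm(I)} and {\rm(II)}.
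\end{theorem}

\subsection{In closed Friedmann geometry}

For $k=+1$ the spectrum is itself countable, so Theorem~\ref{t2} excludes nothing and a separate argument is needed. We take $\kappa=1$ and $\ve\in\{\frac32,\frac52,\dots\}$.

\medskip\noindent{\bf Arbitrary mixtures.}
Write (\ref{T}) in cosmic time and conjugate it by $(\sigma_1-\sigma_3)/\sqrt2$. The result is (\ref{T}) again, with $(\eta,M,\ve)$ replaced by $(t,N,m)$, where $N=\ve/R$. The field $K$ and the notion of solvability are unchanged. By (\ref{F}),
\[
(dN/dt)^2=\sum_\alpha C_\alpha\ve^{\alpha-4}N^{6-\alpha},
\]
and the coefficient of $N^4$ is $-1/\ve^2$. Since $\ve$ is not an integer, Lemma~\ref{l3} shows that $N$ is not finite-gap. By Theorem~\ref{t1}, each mode is solvable for at most countably many masses.

\medskip
For the standard ingredients we can treat every mass. Let
\begin{equation}\label{P}
P=A+BR-R^2+LR^4,\qquad A\ge0,\quad L=\Lambda/3 .
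\end{equation}
Then $K=\C(R,R')$ is the function field of a compact Riemann surface $\Sigma$, and $d\eta=dR/R'$. The form $\cA\,d\eta$ has poles only over $R=\infty$ and over the multiple roots of $P$. Suppose a mode is solvable, and let $F$ be the integral of Lemma~\ref{l1}. We use three observations.

First, $F$ is holomorphic away from these poles. At a simple pole whose residue has eigenvalues $\pm\theta$, the leading term of (\ref{nabla}) shows that the order of $F$ is one of the numbers $(12-2j)\theta$, $0\le j\le12$.

Second, if $L\ne0$, the poles over $R=\infty$ are simple, with $\theta=im/\sqrt L$. The poles over a double root $R_0$ are also simple, with
\[
\theta=i\sqrt{\ve^2+m^2R_0^2}\Big/\sqrt{P_{RR}(R_0)/2}\,.
\]

Third, $F$ cannot be independent of $\eta$. Since $M$ is not constant, that would give $J_3F=J_1F=0$. But $J_3F=0$ makes $F$ a multiple of $(\xi_1\xi_2)^6$, which $J_1$ does not annihilate.

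\medskip\noindent{\bf The case $\Lambda<0$.}
The roots of $P$ are distinct. Indeed, a real multiple root would be the maximum of the concave function $P$, and a non-real one would make $P=L|R-R_0|^4$ for real $R$. In either case $P\le0$ and the universe is static. So $F$ has poles only over $R=\infty$, of order at most $12m/\sqrt{|L|}$. It therefore lies in a finite-dimensional space that does not depend on $\ve$.

On this space $\nabla$ is represented by a matrix linear in $\ve$. If infinitely many modes are solvable, the matrix has a kernel for infinitely many $\ve$. Its maximal minors then vanish identically, and it has a kernel over $\C(\ve)$. By Lemmas~\ref{l2} and~\ref{l3} the universe belongs to (I) or (II).

\medskip\noindent{\bf The case $\Lambda=0$.}
After a shift of $\eta$ we have $M=M_0+M_1(\zeta+\zeta^{-1})$, with $\zeta=e^{i\eta}$ and $M_1\ne0$. So $F=\sum F_l\zeta^l$ is a Laurent polynomial. Let $l$ be its top degree. The order $\zeta^{l+1}$ of (\ref{nabla}) gives $J_3F_l=0$, so $F_l$ is a multiple of $(\xi_1\xi_2)^6$. The coefficient of $(\xi_1\xi_2)^6\zeta^l$ then gives $l=0$. In the same way the bottom degree is $0$. Thus $F$ is independent of $\eta$, which is impossible.

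\medskip\noindent{\bf The case $\Lambda>0$ with $(A,B)\neq(0,0)$.}
A multiple root $R_0$ is then nonzero. It is also real: otherwise, as $P$ has no cubic term, $P=L(R^2+|R_0|^2)^2$, which contradicts (\ref{P}). The equation $RP_R-P=0$ at $R_0$ gives $3LR_0^4=R_0^2+A$, and so
\[
\tfrac12P_{RR}(R_0)=1+2A/R_0^2>0 .
\]
Hence every pole is simple and every $\theta$ is purely imaginary. The order of $F$ is an integer, so it is zero at each pole. Then $F$ is holomorphic on $\Sigma$ and independent of $\eta$, which is impossible.

\medskip\noindent{\bf The case $\Lambda>0$ with $A=B=0$.}
This is de Sitter space. Here $M=2\nu\zeta/(1+\zeta^2)$, with $\zeta=e^{i\eta}$ and $\nu=m/\sqrt L>0$. For $u=T_1+T_2$ and $v=T_1-T_2$, Eq.~(\ref{T}) reads
\[
\zeta u_\zeta=\ve u-Mv,\qquad \zeta v_\zeta=-\ve v-Mu .
\]
The exponents at $\zeta=0$ are $\pm\ve$, so both eigenvalues of the local monodromy equal $-1$. By Lemma~\ref{l1} the monodromy is diagonalizable. Hence there is a solution without logarithms, $(u,v)=\zeta^{-\ve}\sum_{j\ge0}(u_j,v_j)\zeta^j$, with $u_0=0$ and $v_0=1$.

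Put $a_j=(-1)^{\lfloor j/2\rfloor}u_j$ for odd $j$ and $a_j=(-1)^{j/2}v_j$ for even $j$, so that $a_{-1}=0$ and $a_0=1$. Multiplying the equations by $1+\zeta^2$ gives
\begin{align*}
(2\ve-j)a_j&=(2\ve-j+2)a_{j-2}+2\nu a_{j-1} &&(j\text{ odd}),\\
ja_j&=(j-2)a_{j-2}+2\nu a_{j-1} &&(j\text{ even}).
\end{align*}
So $a_j>0$ for $0\le j<2\ve$. At the odd value $j=2\ve$ the left side vanishes and the right side is positive, a contradiction. Collecting the cases, we have:

\begin{theorem}\label{t3}
Consider a non-static closed Friedmann universe.

{\rm(a)} For dust, radiation and $\Lambda$ as in (\ref{P}), all modes are solvable in the families {\rm(I)} and {\rm(II)}. Outside these families no mode is solvable if $\Lambda\ge0$, and only finitely many are solvable if $\Lambda<0$.

{\rm(b)} For any mixture (\ref{F}) with $\kappa=1$, and for all but countably many masses, no mode is solvable.
\end{theorem}

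\subsection{In Friedmann geometry with an elliptic scale factor}

The solutions of Ref.~\cite{bd} involve Bessel and Whittaker functions. Those three scale factors are unbounded, so by Theorem~\ref{t1} the special functions cannot be replaced by quadratures. We now show that in the $\Lambda$CDM model these functions do not suffice either.

Let $k$ be arbitrary, and let $P=A+BR-kR^2+LR^4$, $L\neq0$, have four distinct roots. This is the generic case, and it includes the flat model with dust and $\Lambda$. Then $R$ is an elliptic function of $\eta$ and $\Sigma$ is a torus. The only singularities of (\ref{T}) are two simple poles, with $\theta=im/\sqrt L$. If $L>0$, then $\theta$ is purely imaginary, and the argument of Section~3.3 shows that no mode is solvable.

Call a mode \emph{hypergeometric} if (\ref{T}) has a fundamental matrix
\begin{equation}\label{hyp}
\Phi=f\,\Gamma\,W(\varphi).
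\end{equation}
Here $f$ is any scalar function, $\varphi$ and the entries of $\Gamma$ are algebraic over $K$, and $W$ is a Wronskian matrix of the Gauss or the Kummer equation. All of these, including the parameters of $W$, may depend on $\ve$. Bessel and Whittaker solutions are of this form.

Suppose (\ref{hyp}) holds. Choose a compact branched cover $\tilde\Sigma$ of $\Sigma$ on which $\varphi$ and $\Gamma$ are meromorphic. Conjugation by $\Phi$ does not involve $f$. So along loops in $\tilde\Sigma$ the monodromies of $\Phi$ and of $W(\varphi)$, normalized to determinant 1, agree up to sign. Let $\Bbbk$ be the algebraic closure of $\mathbb Q(e^{2\pi i\theta})$, a countable field independent of $\ve$. We claim that all these monodromies have trace in $\Bbbk$.

If $\varphi$ is constant, they are $\pm1$. Otherwise $\varphi$ maps $\tilde\Sigma$ onto the sphere. The Kummer equation is then excluded. Indeed, conjugation by $W(\varphi)$ would grow exponentially in a sector at a pole of $\varphi$, whereas $\Phi$ and $\Gamma$ have at most power growth.

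For the Gauss equation, each of $0,1,\infty$ has a preimage in $\tilde\Sigma$, and the local monodromy of $\Phi$ there has eigenvalues in $\Bbbk$. So a power of each of the three local monodromies of $W$ has eigenvalues in $\Bbbk$, and hence so do the three monodromies themselves. By Fricke's theorem~\cite{go}, the trace of any word in two matrices $g_0,g_1\in SL(2,\C)$ is an integer polynomial in the traces of $g_0$, $g_1$ and $g_0g_1$. The claim follows.

Let $\Delta(\ve)$ be the trace of the monodromy of (\ref{T}) along a segment from $\eta_0$ to $\eta_0+\omega$ that avoids the poles, where $\omega$ is a period of $R$. A power of this loop lifts to a closed loop in $\tilde\Sigma$, so $\Delta(\ve)\in\Bbbk$ for every hypergeometric mode.

On the other hand, $\Delta$ is an entire function. Put $\ve=\tau/\omega$ with $\tau$ real, and remove the phases $e^{\pm i\ve(\eta-\eta_0)}$ from $T_1\pm T_2$. The remaining coefficients oscillate rapidly along the segment, and an integration by parts gives $\Delta=2\cos\tau+O(1/\tau)$. So $\Delta$ is not constant, and the preimage of the countable set $\Bbbk$ is countable. This gives:

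\begin{theorem}\label{t4}
Let $\Lambda\ne0$, and let $A+BR-kR^2+\Lambda R^4/3$ have four distinct roots. Then at most countably many real $\ve$ are hypergeometric. If $\Lambda>0$, no mode is solvable by quadratures.
\end{theorem}

\section{Conclusion}

The non-static Friedmann universes in which all separated modes of a massive Dirac field are given by quadratures are those of the families (I) and (II). This holds for every finite mixture of fluids with constant $w$ when $k=0$ or $-1$, and for dust, radiation and $\Lambda$ when $k=+1$. In these universes Eq.~(\ref{sol}), together with the spatial factor of Refs.~\cite{ch,hu,fr}, gives the complete wave function. Both families need a negative cosmological constant tuned to the mass. In the generic $\Lambda$CDM model, neither quadratures nor hypergeometric functions of an algebraic argument give the time factor for general momentum.

We have not located the exceptional modes that the theorems allow. For closed universes with other fluids, a countable set of masses remains undecided.

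\end{document}
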